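\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Cee{\mathbb{C}}
\def\bH{\mathbb{H}}
\def\scrO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\fm{\mathfrak{m}}
\def\an{\mathrm{an}}
\def\Gr{\operatorname{Gr}}
\def\Ker{\operatorname{Ker}}
\def\Spec{\operatorname{Spec}}
\def\uOb{\underline\Omega^\bullet}
\def\uOp{\underline\Omega^p}
\def\Lotimes{\otimes^{\mathbb{L}}}

\title{A short proof of local freeness for higher Du Bois families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Friedman and Laza that, in a flat proper family, the sheaves $R^qf_*\Omega^p_{\cY/S}$ with $p\le k$ are locally free and commute with arbitrary base change near a fiber with $k$-Du Bois local complete intersection singularities. The complete intersection hypothesis is never used, so the proof also gives Ning's recent extension of the theorem. The minimal free complex computing $Rf_*\Omega^p_{\cY/S}$ is shown to be a subquotient of a complex with zero differential. This replaces the reduction to Artin rings and the counting of lengths by Nakayama's lemma.
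\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Coherent cohomology can jump in a flat proper family, but the Hodge groups of a smooth family do not. Indeed, Deligne \cite[Thm.~5.5]{Del68} showed that, for a smooth proper morphism $f\colon \cY\to S$ in characteristic zero, each $R^qf_*\Omega^p_{\cY/S}$ is a vector bundle whose formation commutes with base change. The reason is topological: for a fiber $Y$, Hodge theory realizes $H^q(Y;\Omega^p_Y)$ as the subquotient $\Gr^p_FH^{p+q}(Y;\Cee)$ of singular cohomology.

When $Y$ is singular, this subquotient is computed by the complex $\uOp_Y$ of Du Bois \cite{DB81}, which receives a natural map $\phi^p\colon\Omega^p_Y\to\uOp_Y$. As in \cite{MOPW23}, \cite{JKSY22} and \cite{FL24}, we call $Y$ \textsl{$k$-Du Bois} if $\phi^0,\dots,\phi^k$ are quasi-isomorphisms. For varieties which need not be local complete intersections (lci), this condition is also called \textsl{strict $k$-Du Bois} \cite{SVV23}. For $k=0$, the analogue of Deligne's theorem is classical:

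\begin{theorem}[{Du Bois--Jarraud \cite{DBJ74}, Du Bois \cite[Thm.~4.6]{DB81}}]\label{DBthm}
If a fiber $Y_s$ of a flat proper morphism $f\colon\cY\to S$ is $0$-Du Bois, then near $s$ every $R^qf_*\scrO_{\cY}$ is locally free and commutes with base change.
\end{theorem}

The purpose of this paper is to give a short proof of the corresponding statement for all $k$. It is due to Friedman and Laza \cite[Thm.~1.2]{FL24} when $Y_s$ is lci, and to Ning \cite{Nin26} in general.

\begin{theorem}\label{mainThm}
Let $f\colon\cY\to S$ be a flat proper morphism of schemes of finite type over $\Cee$, and let $s\in S$ be a point whose fiber $Y_s$ is $k$-Du Bois. Then there is a Zariski open neighborhood of $s$ over which, for $0\le p\le k$ and every $q$, the sheaf $R^qf_*\Omega^p_{\cY/S}$ is locally free and commutes with arbitrary base change.
\end{theorem}

The statement about Hodge numbers in \cite[Cor.~1.4]{FL24} follows at once:

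\begin{corollary}\label{mainCor}
In the situation of Theorem~\ref{mainThm}, suppose that $S$ is irreducible, and let $Y_t$ be another $k$-Du Bois fiber, for example a smooth one. Then, for $0\le p\le k$ and every $q$,
$$\dim\Gr^p_FH^{p+q}(Y_t;\Cee)=\dim\Gr^p_FH^{p+q}(Y_s;\Cee).$$
\end{corollary}

The base in Theorem~\ref{mainThm} may be nonreduced, as is needed for the applications to deformations of Calabi--Yau varieties in \cite[Cor.~1.5]{FL24} and \cite{Nin26}. Related base change theorems for relative Du Bois complexes are proved in \cite{Nin26}, \cite{KN26} and \cite{Dir26}. Those complexes play no role here.

The proof of Friedman and Laza has two steps. The first \cite[\S2]{FL24} is the flatness of $\Omega^p_{\cY/S}$ over $S$. It combines a bound of Musta\c{t}\u{a}--Popa \cite{MP22} on the codimension of the singular locus, which rests on mixed Hodge modules, with depth theorems of Scheja and Greuel and a double induction on a Koszul filtration. The second \cite[\S4]{FL24} passes from flatness to local freeness by Deligne's method. After a reduction to an Artinian base, two inductions compute the length of the cohomology of a truncated de Rham complex, and a third bounds the length of each $H^q(\cY;\Omega^p_{\cY/S})$. Comparing the spectral sequences of the family and of the fiber then forces these bounds to be equalities. In Ning's extension, the new input is a flatness result for the relative K\"ahler differentials, which takes the place of the first step.

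Here the first step takes a few lines, because $\Omega^p_{Y_s}$ is torsion free. Our main point is that the whole of the second step can be replaced by the following observation. Let $A$ be the analytic local ring of $S$ at $s$, and let $\Omega^{\le p}_{\cY/S}$ be the relative de Rham complex cut off after degree $p$. Taking direct images of
$$\Omega^p_{\cY/S}[-p]\longrightarrow\Omega^{\le p}_{\cY/S}\longleftarrow f^{-1}\scrO_S$$
in the classical topology gives maps of minimal complexes of finite free $A$-modules
$$P\longrightarrow Q\longleftarrow H\otimes_\Cee A,\qquad H=H^*(Y_s;\Cee).$$
Modulo the maximal ideal, these are the maps $\Gr^p_FH\hookrightarrow H/F^{p+1}H\twoheadleftarrow H$. By Nakayama's lemma, $P$ is therefore a subcomplex of a quotient of $H\otimes_\Cee A$. So the differential of $P$ is zero, which is the assertion of the theorem. No Artin rings, lengths, formal functions or relative spectral sequences are involved. In exchange, we use GAGA for the morphism $f$, and not only for its infinitesimal fibers.

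\begin{remark}\label{credits}
(1) We claim no novelty for the flatness step. Flatness without the lci hypothesis is due to Ning, and torsion-freeness of the differentials of a Cartier divisor is used in a similar way in \cite[\S2.1]{Nin26}. Our account of Ning's proof follows the introduction of that paper; we have not compared it with the details of its \S8. The torsion-freeness of $\mathcal{H}^0\uOp_X$ is well known; see Huber--J\"order \cite[Prop.~4.2]{HJ14}.

\smallskip\noindent
(2) Lifting cohomology classes from the fiber through the constant sheaf is the idea of \cite{DBJ74}. It is applied to the truncated de Rham complex, over Artin rings, in \cite[Lemma~4.2]{FL24}, where the approach is credited to a suggestion of Koll\'ar. Minimal complexes are a standard tool for studying direct images; see for example \cite{GL91}. Lemma~\ref{subquot} below is a linear analogue of a familiar criterion for a differential graded Lie algebra to be homotopy abelian \cite[Prop.~4.11]{KKP08}.
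\end{remark}

The paper is arranged as follows. Section~\ref{section2} deduces flatness from torsion-freeness. Section~\ref{section3} recalls the filtered de Rham complex and proves the two properties of $k$-Du Bois varieties that we need. Theorem~\ref{mainThm} and Corollary~\ref{mainCor} are proved in Section~\ref{section4}. The results quoted without proof are the classical Theorems~\ref{localcrit}, \ref{DDB} and \ref{Groth}. In particular, we assume neither Theorem~\ref{DBthm} nor any result of \cite{FL24} or \cite{Nin26}.

\subsection*{Notations and Conventions}
Schemes are separated and of finite type over $\Cee$, except that base change is allowed to any scheme. A variety is a reduced scheme, possibly reducible. Points $s\in S$ are closed, $\fm_s$ is the ideal of $s$, and fibers are scheme-theoretic. As in \cite{FL24}, the letters $X$, $\cX$ appear in local statements and $Y$, $\cY$ in statements requiring properness. We set $\Omega^p_{\cX/S}=\bigwedge^p\Omega^1_{\cX/S}$; the formation of this sheaf commutes with every base change. For a complex $\cK^\bullet$ in nonnegative degrees, $\cK^{\le p}$ denotes the quotient complex $\cK^0\to\cdots\to\cK^p$. Thus there is a termwise split exact sequence
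\begin{equation}\label{trunc}
0\to\cK^p[-p]\to\cK^{\le p}\to\cK^{\le p-1}\to0.
\end{equation}

\section{A flatness result for relative K\"ahler differentials}\label{section2}

A coherent sheaf on a variety is \textsl{torsion free} if every local section which vanishes on a dense open subset of its domain is zero. We show that this condition on the differentials of one fiber makes the relative differentials flat along that fiber. We use the following standard facts \cite[Thms.~22.3 and 24.3]{Mat86}.

\begin{theorem}\label{localcrit}
Let $\cX\to S$ be a morphism, let $s\in S$, and let $\cF$ be a coherent sheaf on $\cX$.
\begin{enumerate}
\item[\rm(i)] The sheaf $\cF$ is flat over $S$ at $x\in X_s$ if and only if, for all $j\ge0$, the natural surjection
$$\gamma_j\colon(\fm_s^j/\fm_s^{j+1})\otimes_\Cee(\cF/\fm_s\cF)\to\fm_s^j\cF/\fm_s^{j+1}\cF$$
is injective at $x$.
\item[\rm(ii)] The set of points of $\cX$ at which $\cF$ is flat over $S$ is open. \qed
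\end{enumerate}
\end{theorem}

\begin{proposition}\label{flatness}
Let $f\colon\cX\to S$ be flat. Suppose that $X=X_s$ is reduced and that $\Omega^p_X$ is torsion free. Then $\Omega^p_{\cX/S}$ is flat over $S$ at every point of $X$.
\end{proposition}

\begin{proof}
Take $\cF=\Omega^p_{\cX/S}$. At a smooth point of $X$, the morphism $f$ is smooth, so $\cF$ is locally free and hence flat over $S$. Thus $\Ker\gamma_j$ vanishes on the smooth locus of $X$, which is dense. But the source of $\gamma_j$ is a direct sum of copies of the torsion free sheaf $\Omega^p_X$. Hence $\Ker\gamma_j=0$ for all $j$, and Theorem~\ref{localcrit}(i) applies.
\end{proof}

\section{$k$-Du Bois singularities}\label{section3}

\subsection{The filtered de Rham complex}
Let $X$ be a variety, and let $\varepsilon_0\colon X_0\to X$ be the disjoint union of resolutions of its irreducible components. This map extends to a proper hypercovering $\varepsilon\colon X_\bullet\to X$ with smooth terms \cite[\S6.2]{Del74}. The \textsl{filtered de Rham complex} is $\uOb_X=R\varepsilon_*\Omega^\bullet_{X_\bullet}$, with the filtration $F$ given by the degree of forms. Up to filtered quasi-isomorphism, it does not depend on the hypercovering \cite[\S3]{DB81}. Its shifted graded pieces are $\uOp_X=R\varepsilon_*\Omega^p_{X_\bullet}$. Pullback of forms is a filtered map $\Omega^\bullet_X\to\uOb_X$, and it induces the maps $\phi^p$.

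The same construction with holomorphic forms gives a filtered map $\Omega^\bullet_{X^\an}\to\uOb_{X^\an}$. By GAGA, it induces the analytifications of the $\phi^p$ on the graded pieces. All of the Hodge theory that we need is the following theorem \cite[Thm.~4.5]{DB81}; see also \cite[\S7.3]{PS08}.

\begin{theorem}[Deligne, Du Bois]\label{DDB}
Let $Y$ be a proper variety. Then the composition $\Cee\to\Omega^\bullet_{Y^\an}\to\uOb_{Y^\an}$ is a quasi-isomorphism. Moreover, for all $i$ and $p$, the map
$$\bH^i(Y^\an;F^p\uOb_{Y^\an})\to\bH^i(Y^\an;\uOb_{Y^\an})=H^i(Y;\Cee)$$
is injective, and its image is the term $F^pH^i(Y;\Cee)$ of the Hodge filtration. \qed
\end{theorem}

\subsection{Two consequences of the $k$-Du Bois condition}
The first is local.

\begin{lemma}\label{torsionfree}
If $X$ is $k$-Du Bois, then $\Omega^p_X$ is torsion free for $0\le p\le k$.
\end{lemma}

\begin{proof}
By hypothesis, pullback identifies $\Omega^p_X$ with
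$$\mathcal{H}^0\uOp_X=\Ker\big(\varepsilon_{0*}\Omega^p_{X_0}\to\varepsilon_{1*}\Omega^p_{X_1}\big)\subseteq\varepsilon_{0*}\Omega^p_{X_0}.$$
The last sheaf is torsion free, since $\Omega^p_{X_0}$ is locally free and every component of $X_0$ dominates a component of $X$.
\end{proof}

\begin{corollary}\label{corflat}
Under the hypotheses of Theorem~\ref{mainThm}, the sheaves $\Omega^p_{\cY/S}$, $0\le p\le k$, are flat over a neighborhood of $s$.
\end{corollary}

\begin{proof}
The locus in $\cY$ where one of them fails to be flat is closed, by Theorem~\ref{localcrit}(ii). It does not meet $Y_s$, by Lemma~\ref{torsionfree} and Proposition~\ref{flatness}. Since $f$ is proper, its image is a closed subset of $S$ not containing $s$.
\end{proof}

The second consequence is global.

\begin{lemma}\label{hodge}
Let $Y$ be a proper $k$-Du Bois variety, let $0\le p\le k$, and write $H^i=H^i(Y;\Cee)$. Then the natural maps
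$$H^{i-p}(Y^\an;\Omega^p_{Y^\an})\xrightarrow{\ \alpha\ }\bH^i(Y^\an;\Omega^{\le p}_{Y^\an})\xleftarrow{\ \beta\ }H^i$$
are identified with $\Gr^p_FH^i\to H^i/F^{p+1}H^i\leftarrow H^i$. In particular, $\alpha$ is injective and $\beta$ is surjective for every $i$.
\end{lemma}

\begin{proof}
The filtered map $\Omega^{\le p}_{Y^\an}\to\uOb_{Y^\an}/F^{p+1}$ is a quasi-isomorphism on each graded piece, hence is a quasi-isomorphism. So $\alpha$ and $\beta$ are obtained by applying $\bH^i$ to
$$\Gr^p_F\uOb_{Y^\an}\to\uOb_{Y^\an}/F^{p+1}\leftarrow\uOb_{Y^\an}.$$
By the injectivity in Theorem~\ref{DDB}, the long exact sequences of the inclusions $F^{p+1}\subseteq F^p$ and $F^{p+1}\subseteq\uOb_{Y^\an}$ break into short exact sequences. These give the stated identifications.
\end{proof}

\section{Proof of Theorem~\ref{mainThm} and Corollary~\ref{mainCor}}\label{section4}

We start with the algebra. Let $(A,\fm)$ be a local ring with residue field $\Cee$. A bounded complex $P$ of finite free $A$-modules is \textsl{minimal} if $dP\subseteq\fm P$. In that case
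$$H^i(P\otimes_A\Cee)=P^i/\fm P^i.$$
Recall that a complex over a ring is \textsl{perfect} if it is quasi-isomorphic to a bounded complex of finite projective modules. Over $A$, such a representative $P$ can be taken to be minimal. Indeed, suppose that $e$ is a basis element such that some coordinate of $de$ is a unit. Then $Ae\to A\,de$ is an acyclic subcomplex, and the quotient is a free complex of smaller total rank. After finitely many such cancellations, $P$ is minimal.

\begin{lemma}\label{subquot}
Let $P$ and $Q$ be minimal complexes, and let $u\colon P\to Q$ be a morphism in the derived category of $A$. Suppose that, for every $i$,
\begin{enumerate}
\item[\rm(a)] the map $H^i(P\otimes_A\Cee)\to H^i(Q\otimes_A\Cee)$ induced by $u$ is injective;
\item[\rm(b)] the reduction map $H^i(Q)\to H^i(Q\otimes_A\Cee)$ is surjective.
\end{enumerate}
Then the differentials of $P$ and $Q$ are zero.
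\end{lemma}

\begin{proof}
By (b), $Q^i=\Ker d^i_Q+\fm Q^i$. Hence $d_Q=0$ by Nakayama's lemma. Since $P$ is a bounded complex of free modules, $u$ is represented by a map of complexes. By (a), each $u^i\colon P^i\to Q^i$ is injective modulo $\fm$. Its matrix therefore has an invertible minor of size $\operatorname{rank}P^i$, so $u^i$ is injective. As $u\circ d_P=d_Q\circ u=0$, we get $d_P=0$.
\end{proof}

Now let $f\colon\cY\to S=\Spec B$ be proper, and let $Y=Y_s$. From here on, $A=\scrO_{S^\an,s}$ is the analytic local ring, which is faithfully flat over $\scrO_{S,s}$. Let $\iota\colon Y^\an\to\cY^\an$ be the inclusion.

\begin{theorem}[Grothendieck]\label{Groth}
Let $\cF$ be a coherent sheaf on $\cY$ which is flat over $S$.
\begin{enumerate}
\item[\rm(i)] The complex $R\Gamma(\cY;\cF)$ is perfect over $B$. For every $B$-algebra $B'$, pullback induces an isomorphism $R\Gamma(\cY;\cF)\Lotimes_BB'\cong R\Gamma(\cY_{B'};\cF_{B'})$.
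\item[\rm(ii)] Pullback induces isomorphisms
$R\Gamma(\cY;\cF)\otimes_BA\cong(Rf^\an_*\cF^\an)_s\cong R\Gamma(Y^\an;\iota^{-1}\cF^\an)$. \qed
\end{enumerate}
\end{theorem}

For (i), see \cite[\S5]{Mum70} or \cite[Tag 07VK]{Stacks}. In (ii), the first isomorphism is GAGA for a proper morphism \cite[Exp.~XII, Thm.~4.2]{SGA1}. The second is proper base change in topology \cite[Tag 09V4]{Stacks}.

Let $\cK^\bullet=\iota^{-1}\Omega^\bullet_{\cY^\an/S^\an}$ be the complex of germs along $Y$ of relative holomorphic forms. It is a complex of sheaves of $A$-modules on $Y^\an$ with $A$-linear differential, and
$$\cK^a=\iota^{-1}(\Omega^a_{\cY/S})^\an,\qquad \cK^\bullet/\fm\cK^\bullet=\Omega^\bullet_{Y^\an}.$$

\begin{lemma}\label{perfect}
Suppose that $\Omega^a_{\cY/S}$ is flat over $S$ for all $a\le k$. Let $\cL$ be $\cK^p$ or $\cK^{\le p}$, where $p\le k$. Then $R\Gamma(Y^\an;\cL)$ is perfect over $A$, and reduction modulo $\fm$ induces an isomorphism
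$$R\Gamma(Y^\an;\cL)\Lotimes_A\Cee\to R\Gamma(Y^\an;\cL/\fm\cL).$$
\end{lemma}

\begin{proof}
For $\cL=\cK^p$, Theorem~\ref{Groth} shows that $R\Gamma(Y^\an;\cL)\cong R\Gamma(\cY;\Omega^p_{\cY/S})\otimes_BA$ is perfect. This isomorphism, together with GAGA on $Y$, identifies the displayed map with the isomorphism of Theorem~\ref{Groth}(i) for $B'=B/\fm_s$.

The complex $\cK^{\le p}$ is built from $\cK^0,\dots,\cK^p$ by the sequences \eqref{trunc}, which remain exact modulo $\fm$. An extension of perfect complexes is perfect, and the five lemma gives the isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainThm}]
By Corollary~\ref{corflat}, we may assume that $S=\Spec B$ and that $\Omega^a_{\cY/S}$ is flat over $S$ for all $a\le k$. Fix $p\le k$. After shrinking $S$, Theorem~\ref{Groth}(i) allows us to represent $R\Gamma(\cY;\Omega^p_{\cY/S})$ by a bounded complex $E$ of finite free $B$-modules. If a matrix entry of $d_E$ is nonzero at $s$, we invert it and cancel as above. So we may also assume that $d_E$ vanishes at $s$. We claim that $d_E$ then vanishes in a neighborhood of $s$.

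The complex $P=(E\otimes_BA)[-p]$ is minimal, and it represents $R\Gamma(Y^\an;\cK^p[-p])$ by Theorem~\ref{Groth}(ii). By Lemma~\ref{perfect}, there is a minimal complex $Q$ representing $R\Gamma(Y^\an;\cK^{\le p})$. The inclusion $\cK^p[-p]\subseteq\cK^{\le p}$ gives a morphism $u\colon P\to Q$. We check the hypotheses of Lemma~\ref{subquot}.

By Lemma~\ref{perfect}, the map $H^i(P\otimes_A\Cee)\to H^i(Q\otimes_A\Cee)$ is the map $\alpha$ of Lemma~\ref{hodge}, which is injective. This is (a). Next, the inclusion of the constant functions factors as $\Cee\to\cK^{\le p}\to\Omega^{\le p}_{Y^\an}$. Hence the surjection $\beta$ of Lemma~\ref{hodge} factors as
$$H^i(Y;\Cee)\to H^i(Q)\to H^i(Q\otimes_A\Cee)\cong\bH^i(Y^\an;\Omega^{\le p}_{Y^\an}),$$
and this gives (b).

Thus $d_P=0$. Since $\scrO_{S,s}\to A$ is injective, the finitely many matrix entries of $d_E$ are zero in $\scrO_{S,s}$, which proves the claim. Shrink $S$ so that $d_E=0$. Then $H^q(\cY;\Omega^p_{\cY/S})=E^q$ is free. Moreover, by Theorem~\ref{Groth}(i), the base change map
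$$H^q(\cY;\Omega^p_{\cY/S})\otimes_BB'=H^q(E\otimes_BB')\to H^q(\cY_{B'};\Omega^p_{\cY_{B'}/B'})$$
is an isomorphism for every $q$ and every $B$-algebra $B'$. Compatibility with an arbitrary base change $T\to S$ can be checked on affine open subsets of $T$, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mainCor}]
By Theorem~\ref{mainThm}, the function $r\mapsto\dim H^q(Y_r;\Omega^p_{Y_r})$ is constant on a neighborhood of $s$ and on a neighborhood of $t$. These neighborhoods meet because $S$ is irreducible. By Lemma~\ref{hodge} and GAGA, the values at $s$ and $t$ are the two dimensions in the statement.
\end{proof}

\begin{remark}
The proof also shows how the Hodge filtration of $Y$ moves in the family. For $p\le k$, the map
$$c_p\colon H^i(Y;\Cee)\otimes_\Cee A\to\bH^i(Y^\an;\cK^{\le p})=Q^i$$
has free target and reduces to $\beta$ modulo $\fm$, so it is surjective. Hence $\Ker c_p$ is a direct summand which reduces to $F^{p+1}H^i(Y;\Cee)$. Since $c_{p-1}$ factors through $c_p$, the long exact sequence of \eqref{trunc} breaks into short exact sequences. Setting $c_{-1}=0$, we obtain
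$$H^{i-p}(\cY;\Omega^p_{\cY/S})\otimes_BA\cong\Ker c_{p-1}/\Ker c_p.$$
Thus, on an analytic neighborhood of $s$, the bundles of Theorem~\ref{mainThm} are the graded pieces of a flag in the trivial bundle with fiber $H^i(Y;\Cee)$, just as for a smooth family.
\end{remark}

\end{document}
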